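\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,booktabs}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Opt}{\mathcal{O}}
\newcommand{\EFone}{\mathrm{EF1}}
\newcommand{\EFgc}{\mathrm{EF}[1,1]}
\newcommand{\EFT}{\mathrm{EF1T}}
\newcommand{\EFR}[1]{\mathrm{EFR}\text{-}#1}
\newcommand{\IEF}{\mathrm{IEF1}}
\newcommand{\XEF}{\mathrm{XEF1}}
\newcommand{\PO}{\mathrm{PO}}
\newcommand{\fPO}{\mathrm{fPO}}
\newcommand{\lo}{\operatorname{lo}}

\title{\bfseries Efficient Allocation of Indivisible Mixed Manna\\ with Envy Bounded by One Good and One Chore}
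\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the allocation of indivisible mixed manna among $n$ agents with additive valuations. Barman, HV, Sethia, and Suzuki showed that Pareto optimality ($\PO$) is compatible with envy-freeness up to $n-1$ reallocations. Later work attained fractional Pareto optimality ($\fPO$) with guarantees under which an envious agent adds or transfers an item. We prove that deletions suffice. There is always an $\fPO$ allocation, with at most one marked item in each bundle, such that any envy of agent $i$ towards agent $j$ disappears upon deleting $i$'s marked chore and $j$'s marked good. The theorem holds for arbitrary entitlements. It implies the reallocation and transfer guarantees, and it reduces to envy-freeness up to one item ($\EFone$) both for goods and for chores. It is also optimal for $\fPO$: no constant fraction of the second deletion can be saved.

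We then give up fractional efficiency in order to reach $\EFone$ itself. For any number of agents and goods, an $\EFone$ and $\PO$ allocation exists if some allocation gives every agent a nonnegative value, if at most $n+1$ items are chores for everyone, or if the agents' costs for those items are proportional. The first two classes contain instances with no $\EFone$ and $\fPO$ allocation. Whether $\EFone$ and $\PO$ are compatible in every instance remains open.
\end{abstract}

\section{Introduction}

An estate may include debts as well as assets. A department may have duties that some members seek and others avoid. In such problems the items cannot be split, and the participants need not even agree on which of them are desirable. A collection of this kind is called indivisible \emph{mixed manna}. It contains the division of goods and the division of chores as special cases.

Two properties are usually asked of an allocation. It should be envy-free, so that nobody would rather have someone else's bundle. It should also be Pareto optimal ($\PO$), so that nobody can be helped without harming another. For divisible items the two are compatible, even for mixed manna \cite{Var74,BMSY17}. For indivisible items envy may be unavoidable, and the standard substitute is envy-freeness up to one item ($\EFone$) \cite{LMMS04,Bud11}. Under additive valuations, $\EFone$ and $\PO$ allocations of goods exist \cite{CKM19}, and $\PO$ can be strengthened to fractional Pareto optimality ($\fPO$) \cite{BKV18}. Mahara \cite{Mah26} proved the same for chores.

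The statement one would most like to have for mixed manna is the following.
\begin{equation}\tag{$\star$}\label{star}
\text{Every instance with additive valuations has an allocation that is $\EFone$ and $\PO$.}
\end{equation}
It is known for two agents \cite{ACIW22} and is open in general \cite{BV25,Teh26a}. Barman, HV, Sethia, and Suzuki \cite{BHSS25} proved that $\PO$ is compatible with envy-freeness up to $n-1$ reallocations, or $\EFR{(n-1)}$. Three guarantees have since been obtained together with $\fPO$. Barman and Verma \cite{BV25} established $\IEF$, under which an agent may add an item to her own bundle or remove one from it. They also established $\XEF$, under which she may do either to the envied bundle. Lin, Liu, Tao, and Zhou \cite{LLTZ26} established envy-freeness up to one transfer ($\EFT$), with arbitrary entitlements. On the negative side, Mackenzie and Suzuki \cite{MS26} showed that $\EFone$ and $\fPO$ are incompatible.

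Each of these guarantees allows an item to be \emph{added} to a bundle. An envious agent may therefore count one item twice, or invoke an item that belongs to neither of the two bundles being compared. None of the guarantees reduces to $\EFone$ in both of the pure settings.

This paper shows that deletions are enough. We study envy-freeness up to one good and one chore ($\EFgc$) \cite{SHS23}, in a strong form in which the deleted items are chosen once for all pairs of agents. We also prove \eqref{star} for three classes of instances, although we do not settle it in general. The results are as follows.

\begin{itemize}
\item Every instance, with any entitlements, has a strongly $\EFgc$ and $\fPO$ allocation (Theorem~\ref{thm:main}). Such an allocation is $\EFT$, and for equal entitlements it is $\EFR{(n-1)}$ (Propositions~\ref{prop:basic} and~\ref{prop:efr}). It is $\EFone$ when the items are all goods or all chores, so the theorem also contains the existence results of \cite{BKV18,Mah26}. The earlier guarantees, even taken together, do not imply $\EFgc$ (Appendix~\ref{app:compare}).

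\item An $\EFone$ and $\PO$ allocation exists in each of the following cases (Theorem~\ref{thm:ef1}):
\begin{enumerate}[label=(\alph*)]
\item some allocation gives every agent a nonnegative value;
\item at most $n+1$ items are chores for all agents;
\item the agents' costs for these common chores are proportional.
\end{enumerate}
Case (a) includes every instance in which at least one agent values the set of all items nonnegatively.

\item With $\fPO$, both deletions are needed in full (Theorem~\ref{thm:tight}). The instance showing this lies in classes (a) and (b), so those two cases cannot be proved by way of $\fPO$.
\end{itemize}

Earlier fixed-point proofs find one welfare maximizer for each agent and then have to reconcile them. We instead equalize, in a single fractional allocation, a quantity built from floors and ceilings of item counts. This quantity is designed so that a standard rounding loses at most one item on either side. No genericity of the valuations is needed.

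For the $\EFone$ results we minimize a weighted sum of the agents' negative parts and break ties by Nash welfare. Merging two bundles then bounds the envy of every agent whose value is negative.

\subsection{Additional Related Work}

\noindent{\bf $\EFone$ for Mixed Manna.}
Without efficiency, $\EFone$ allocations exist and can be computed in polynomial time \cite{ACIW22,BSV21}, also with entitlements \cite{LLTZ26}. Together with $\PO$, they are known for restricted valuations, such as identical or ternary ones \cite{AW20}; see also \cite{LMM22}. For two agents under category constraints, $\EFgc$ is compatible with $\PO$ \cite{SHS23}. Requiring one deleted good to work for all envious agents goes back to the strong $\EFone$ of \cite{CFSV19}.

\medskip\noindent{\bf Fixed Points over Welfare Weights.}
The method of choosing welfare weights by a fixed-point theorem was brought to indivisible items in \cite{IM25,BHSS25} and developed in \cite{Mah26,BV25,LLTZ26}. We follow it. The small endowment $\delta$ in Section~\ref{sec:main} plays the role of the auxiliary items of \cite{BV25,LLTZ26}. The theorem of \cite{BHSS25} also makes each agent's envy-free reallocation Pareto optimal, which we do not claim here.

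\medskip\noindent{\bf Fractional Allocations and Rounding.}
Rounding that respects each agent's sorted prefixes is due to Shmoys and Tardos \cite{ST93} and to Budish, Che, Kojima, and Milgrom \cite{BCKM13}. Rounding an efficient proportional allocation gives proportionality up to one item together with $\fPO$ \cite{AMS20}.

\medskip\noindent{\bf Nash Welfare and Few Chores.}
For divisible mixed manna, the Nash product yields a competitive allocation when all agents can be given positive value \cite{BMSY17}. Case (a) is an indivisible counterpart. Its proof applies the exchange argument of \cite{CKM19} to groups of items that resemble the meta-goods of \cite{ABL26,LLTZ26}. For chores alone, Teh \cite{Teh26b} computes $\EFone$ and $\fPO$ allocations when the number of chores exceeds $n$ by a constant. That work also certifies efficiency by prescribing how many chores each agent receives.

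\section{Notation and Preliminaries}

An instance $\langle [n],[m],\{v_i\}_{i\in[n]}\rangle$ has $n$ agents, $m$ items, and values $v_i(t)\in\mathbb{R}$, with $v_i(S)=\sum_{t\in S}v_i(t)$. An item is a \emph{common chore} if every agent values it negatively. We write $S+t$ for $S\cup\{t\}$ and $S-t$ for $S\setminus\{t\}$.

An \emph{allocation} $\A=(A_1,\ldots,A_n)$ is a partition of $[m]$ into possibly empty bundles. The \emph{fractional allocations} form the polytope
\[
X=\Big\{x\in[0,1]^{n\times m}:\ \sum_{i} x_{it}=1\text{ for all }t\Big\},
\]
and we identify allocations with its integer points. Agent $i$ has an entitlement $\beta_i>0$. All entitlements equal $1$ unless stated otherwise.

\medskip\noindent{\bf Fairness Notions.}
Given $\A$ and agents $i\ne j$, define
\[
e_{ij}=\frac{v_i(A_j)}{\beta_j}-\frac{v_i(A_i)}{\beta_i},\qquad
\kappa_i=\max\big(\{0\}\cup\{-v_i(t):t\in A_i\}\big),\qquad
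\gamma_{ij}=\max\big(\{0\}\cup\{v_i(t):t\in A_j\}\big).
\]
These are $i$'s envy towards $j$, the cost of her worst chore, and her value for the best good held by $j$. We use $\gamma_{ij}$ for $j=i$ as well. Agent $i$ \emph{envies} $j$ if $e_{ij}>0$.

\begin{definition}
Agent $i$ is, towards agent $j$,
\begin{itemize}[itemsep=1pt]
\item $\EFone$ if $e_{ij}\le\max\{\kappa_i/\beta_i,\ \gamma_{ij}/\beta_j\}$ (delete one item);
\item $\EFgc$ if $e_{ij}\le\kappa_i/\beta_i+\gamma_{ij}/\beta_j$ (delete one chore and one good);
\item $\EFT$ if $e_{ij}\le\max\{\kappa_i,\gamma_{ij}\}\,(1/\beta_i+1/\beta_j)$ (transfer one item).
\end{itemize}
An allocation has one of these properties if every ordered pair of agents does. It is $\EFR{k}$ if there is a set $R$ of at most $k$ items such that, for each agent $i$, some reassignment of the items in $R$ leaves $i$ envying nobody.
\end{definition}

Each of the first three properties implies the next. We will obtain the following strengthening of the second.

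\begin{definition}[Strong {$\EFgc$}]\label{def:strong}
An allocation $\A$ is \emph{strongly $\EFgc$} if there are disjoint sets $P,D\subseteq[n]$ and a \emph{marked item} $r_i\in A_i$ for each $i\in P\cup D$, with $v_i(r_i)>0$ for $i\in P$ and $v_i(r_i)<0$ for $i\in D$, such that
\[
\frac{v_i(A_i^{\uparrow})}{\beta_i}\ \ge\ \frac{v_i(A_j^{\downarrow})}{\beta_j}\qquad\text{for all } i\ne j.
\]
Here $A_i^\uparrow=A_i-r_i$ for $i\in D$, and $A_i^\uparrow=A_i$ otherwise. Likewise $A_j^\downarrow=A_j-r_j$ for $j\in P$, and $A_j^\downarrow=A_j$ otherwise.
\end{definition}

\begin{proposition}\label{prop:basic}
A strongly $\EFgc$ allocation is $\EFgc$, and hence $\EFT$. Agent $i$ is $\EFone$ towards agent $j$ unless $i\in D$ and $j\in P$. In particular, the allocation is $\EFone$ if all values are nonnegative or all values are nonpositive.
\end{proposition}
\begin{proof}
We have $v_i(A_i^\uparrow)\le v_i(A_i)+\kappa_i$ and $v_i(A_j^\downarrow)\ge v_i(A_j)-\gamma_{ij}$. Hence $e_{ij}\le\kappa_i/\beta_i+\gamma_{ij}/\beta_j$. The first term can be omitted if $i\notin D$, and the second if $j\notin P$. Nonnegative values force $D=\emptyset$, and nonpositive values force $P=\emptyset$.
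\end{proof}

\noindent{\bf Pareto Efficiency and Social Welfare.}
An allocation is $\PO$ if no allocation gives every agent at least as much value and some agent more. It is $\fPO$ if no fractional allocation does so. For $w\in\mathbb{R}^n_{>0}$, the fractional allocations maximizing $\sum_{i,t}w_iv_i(t)x_{it}$ form the set
\[
\Opt(w)=\Big\{x\in X:\ x_{it}>0\ \Rightarrow\ w_iv_i(t)=\max_{k\in[n]}w_kv_k(t)\Big\}.
\]
Every allocation in $\Opt(w)$ is $\fPO$. Conversely, by linear programming duality, every $\fPO$ allocation lies in $\Opt(w)$ for some $w\in\mathbb{R}^n_{>0}$; see, e.g., \cite{MS26}. With equal entitlements, the envy relation of a $\PO$ allocation has no cycle, because passing bundles along a cycle would help every agent on it.

\medskip\noindent{\bf Fixed Points and Rounding.}
We use two published theorems. A family of sets is \emph{laminar} if any two of its members are disjoint or nested.

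\begin{theorem}[\cite{Kak41}]\label{thm:kakutani}
Let $K\subseteq\mathbb{R}^d$ be nonempty, compact, and convex. Let $F$ assign to each point of $K$ a nonempty convex subset of $K$, and suppose that the graph of $F$ is closed. Then $y\in F(y)$ for some $y\in K$.
\end{theorem}

\begin{theorem}[\cite{BCKM13}]\label{thm:bihierarchy}
Let $\mathcal{H}_1$ and $\mathcal{H}_2$ be laminar families of subsets of $[n]\times[m]$, and let $x\in\mathbb{R}^{n\times m}$. Then there is $y\in\mathbb{Z}^{n\times m}$ such that, for every $S\in\mathcal{H}_1\cup\mathcal{H}_2$,
\[
\Big\lfloor\sum_{(i,t)\in S}x_{it}\Big\rfloor\ \le\ \sum_{(i,t)\in S}y_{it}\ \le\ \Big\lceil\sum_{(i,t)\in S}x_{it}\Big\rceil .
\]
\end{theorem}

\section{Fair and Fractionally Efficient Allocation of Mixed Manna}\label{sec:main}

This section proves the general guarantee. We attach to each fractional bundle an interval of \emph{levels}. After rounding, the bundle with its worst chore deleted is worth at least the top of this interval, and the bundle with its best good deleted is worth at most the bottom. A fixed point then supplies weights under which the agents' rescaled intervals share a point.

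\begin{theorem}\label{thm:main}
Every instance with indivisible mixed manna, additive valuations, and positive entitlements has an allocation that is strongly $\EFgc$ and $\fPO$.
\end{theorem}

Let $V=\max_i\sum_t|v_i(t)|$, $\beta_{\min}=\min_i\beta_i$, and $\beta_{\max}=\max_i\beta_i$. For $x\in X$, an agent $i$, and $s>0$, define
\[
N_i^+(x,s)=\sum_{t:\ v_i(t)\ge s}x_{it},\qquad N_i^-(x,s)=\sum_{t:\ v_i(t)\le -s}x_{it}.
\]
These count $i$'s goods and chores of size at least $s$, so that
\begin{equation}\label{eq:layer}
\sum_t v_i(t)x_{it}=\int_0^\infty\big(N_i^+(x,s)-N_i^-(x,s)\big)\,ds .
\end{equation}
For $y\ge0$, write $\lo(y)=\max\{\lceil y\rceil-1,\,0\}$. The \emph{lower and upper levels} of agent $i$ are
\begin{align*}
L_i(x)&=\int_0^\infty\Big(\lo\big(N_i^+(x,s)\big)-\big\lfloor N_i^-(x,s)\big\rfloor\Big)\,ds,\\
U_i(x)&=\int_0^\infty\Big(\big\lfloor N_i^+(x,s)\big\rfloor-\lo\big(N_i^-(x,s)\big)\Big)\,ds .
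\end{align*}

\begin{lemma}\label{lem:levels}
On $X$, the function $L_i$ is lower semicontinuous, $U_i$ is upper semicontinuous, and $-V\le L_i\le U_i\le V$. If $x_{it}=0$ for all $t$ with $v_i(t)<0$, then $L_i(x)\ge0$.
\end{lemma}
\begin{proof}
The numbers $|v_i(t)|$ cut $(0,\infty)$ into finitely many intervals, which do not depend on $x$. In the interior of each interval, $N_i^{\pm}(x,s)$ is a fixed linear function of $x$, and on the unbounded interval it is zero. So each integral is a finite nonnegative combination of values of its integrand. Semicontinuity follows because $\lo$ is lower semicontinuous and $\lfloor\cdot\rfloor$ is upper semicontinuous.

The remaining assertions follow from $0\le\lo(y)\le\lfloor y\rfloor\le y$ and $\int_0^\infty N_i^\pm(x,s)\,ds\le V$.
\end{proof}

The next lemma explains the choice of levels.

\begin{lemma}\label{lem:round}
For every $x\in X$ there is an allocation $\A$, with $x_{it}>0$ whenever $t\in A_i$, such that for every agent $i$,
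\[
v_i(A_i)-\gamma_{ii}\le L_i(x)\qquad\text{and}\qquad v_i(A_i)+\kappa_i\ge U_i(x).
\]
\end{lemma}
\begin{proof}
Let $\mathcal{H}_1$ consist of all singletons and, for all $i\in[n]$ and $s>0$, the sets $\{i\}\times\{t:v_i(t)\ge s\}$ and $\{i\}\times\{t:v_i(t)\le-s\}$. Let $\mathcal{H}_2$ consist of the sets $[n]\times\{t\}$. Both families are laminar. Theorem~\ref{thm:bihierarchy} gives an allocation $\A$ supported within $x$ and satisfying
\[
\lfloor N_i^\pm(x,s)\rfloor\le N_i^\pm(\A,s)\le\lceil N_i^\pm(x,s)\rceil\qquad\text{for all $i$ and $s$.}
\]
The integer $N_i^+(\A,s)$ is positive exactly when $s\le\gamma_{ii}$. Hence, by \eqref{eq:layer},
\[
v_i(A_i)-\gamma_{ii}=\int_0^\infty\Big(\max\{N_i^+(\A,s)-1,\,0\}-N_i^-(\A,s)\Big)\,ds\ \le\ L_i(x).
\]
Similarly, $N_i^-(\A,s)$ is positive exactly when $s\le\kappa_i$. Hence
\[
v_i(A_i)+\kappa_i=\int_0^\infty\Big(N_i^+(\A,s)-\max\{N_i^-(\A,s)-1,\,0\}\Big)\,ds\ \ge\ U_i(x).\qedhere
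\]
\end{proof}

\noindent{\bf Equalizing the Levels.}
An agent who likes no item cannot reach a positive level, however large her weight. We therefore credit every agent with a small endowment $\delta$.

\begin{lemma}\label{lem:fixed}
For every $\delta>0$ there exist $w\in\mathbb{R}^n_{>0}$, $x\in\Opt(w)$, and $\theta\in\mathbb{R}$ such that
\[
w_i\big(L_i(x)+\delta\big)\ \le\ \beta_i\theta\ \le\ w_i\big(U_i(x)+\delta\big)\qquad\text{for all }i\in[n].
\]
\end{lemma}
\begin{proof}
Choose $W>1$ so large that
\begin{equation}\label{eq:W}
W|v_i(t)|>V\ \text{ whenever }v_i(t)\neq0,\qquad\text{and}\qquad \frac{W\delta}{\beta_{\max}}>\frac{V+\delta}{\beta_{\min}} .
\end{equation}
Put $Z=W(V+\delta)/\beta_{\min}$ and $K=[1,W]^n\times X\times[-Z,Z]^n$. For $(w,x,z)\in K$, let $\bar z$ be the average of the coordinates of $z$. Let $F(w,x,z)$ consist of the triples $(w',x',z')$ such that
\begin{itemize}[itemsep=1pt]
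\item $w'$ minimizes $\sum_i w_i'(z_i-\bar z)$ over $[1,W]^n$;
\item $x'\in\Opt(w)$;
\item $L_i(x)+\delta\le\beta_iz_i'/w_i\le U_i(x)+\delta$ for every $i$.
\end{itemize}
By Lemma~\ref{lem:levels}, this is a nonempty convex subset of $K$. The first two conditions are closed, since each selects the optimizers of a jointly continuous function over a fixed compact set. The third is closed by the semicontinuity in Lemma~\ref{lem:levels}. Theorem~\ref{thm:kakutani} thus provides a fixed point $(w,x,z)$.

It remains to show that $z$ is constant, as we can then take $\theta=\bar z$. Suppose not. Then $z_i<\bar z<z_j$ for some $i$ and $j$, and the first condition forces $w_i=W$ and $w_j=1$. For any item $t$ with $v_i(t)<0$, \eqref{eq:W} gives
\[
w_iv_i(t)<-V\le w_jv_j(t),
\]
so $x_{it}=0$. Therefore $L_i(x)\ge0$. Using \eqref{eq:W} again,
\[
z_i\ \ge\ \frac{W\delta}{\beta_i}\ >\ \frac{V+\delta}{\beta_j}\ \ge\ z_j,
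\]
which is a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

There are finitely many numbers of the form $v_i(S)/\beta_j-v_i(T)/\beta_i$, with $i,j\in[n]$ and $S,T\subseteq[m]$. Choose $\delta>0$ so that none of them lies in the open interval $(0,\delta/\beta_{\min})$. Take $w$, $x$, and $\theta$ from Lemma~\ref{lem:fixed}, and round $x$ to an allocation $\A$ by Lemma~\ref{lem:round}. Since $\A$ is supported within $x$, it lies in $\Opt(w)$ and is $\fPO$. The two lemmas give, for every $i$,
\begin{equation}\label{eq:sandwich}
w_i\big(v_i(A_i)-\gamma_{ii}+\delta\big)\ \le\ \beta_i\theta\ \le\ w_i\big(v_i(A_i)+\kappa_i+\delta\big).
\end{equation}
Define
\[
P=\{i:\ w_i(v_i(A_i)+\delta)>\beta_i\theta\},\qquad D=\{i:\ w_i(v_i(A_i)+\delta)<\beta_i\theta\}.
\]
For $i\in P$, \eqref{eq:sandwich} forces $\gamma_{ii}>0$, and we mark an item $r_i\in A_i$ with $v_i(r_i)=\gamma_{ii}$. For $i\in D$, it forces $\kappa_i>0$, and we mark an item $r_i\in A_i$ with $v_i(r_i)=-\kappa_i$. Then every agent $i$ satisfies
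\begin{equation}\label{eq:threshold}
w_i\big(v_i(A_i^\downarrow)+\delta\big)\ \le\ \beta_i\theta\ \le\ w_i\big(v_i(A_i^\uparrow)+\delta\big).
\end{equation}

Fix $i\ne j$. Since $\A\in\Opt(w)$, we have $w_iv_i(t)\le w_jv_j(t)$ for all $t\in A_j$. With \eqref{eq:threshold}, this gives
\[
\frac{w_i\,v_i(A_j^\downarrow)}{\beta_j}\ \le\ \frac{w_j\,v_j(A_j^\downarrow)}{\beta_j}\ <\ \theta\ \le\ \frac{w_i\big(v_i(A_i^\uparrow)+\delta\big)}{\beta_i}.
\]
So the difference $v_i(A_j^\downarrow)/\beta_j-v_i(A_i^\uparrow)/\beta_i$ is less than $\delta/\beta_{\min}$. By the choice of $\delta$, it is at most $0$. Hence $\A$ is strongly $\EFgc$. \qed

\subsection{Envy-Freeness up to $n-1$ Reallocations}

The marked items also serve as the reallocation set of \cite{BHSS25}, and one agent's bundle can always be left out of it.

\begin{proposition}\label{prop:efr}
With equal entitlements, every strongly $\EFgc$ and $\PO$ allocation is $\EFR{(n-1)}$, with a set $R$ containing at most one item from each bundle.
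\end{proposition}
\begin{proof}
Assume $n\ge2$, as the case $n=1$ is trivial. Consider the following reassignment for agent $i$. She takes every $r_j$ with $j\in P\setminus\{i\}$ and $v_i(r_j)>0$. If $i\in D$, she also hands $r_i$ to some other agent. Afterwards her bundle is worth at least $v_i(A_i^\uparrow)$ to her, and the bundle of each $j\ne i$ is worth at most $v_i(A_j^\downarrow)$. She therefore envies nobody.

If $P\cup D\ne[n]$, let $R$ be the set of marked items. Otherwise we must spare one marked item. We use the fact that the envy relation is acyclic.

If $P=\emptyset$, some agent $i$ envies nobody. She needs no reassignment, and no other agent moves $r_i$, so we spare $r_i$.

If $P\ne\emptyset$, choose $j\in P$ who is envied by no other member of $P$.

\smallskip\noindent{\it Case I: $v_i(r_j)\ge-v_i(r_i)$ for some $i\in D$.} Spare $r_i$. Agent $i$ keeps $r_i$ but takes $r_j$, so her value is still at least $v_i(A_i^\uparrow)$. No other agent moves $r_i$.

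\smallskip\noindent{\it Case II: $v_i(r_j)<-v_i(r_i)$ for all $i\in D$.} Spare $r_j$. The members of $P$ do not envy $j$, and their reassignments do not lower their own values. Each $i\in D$ hands $r_i$ to $j$, whose bundle is then worth $v_i(A_j)+v_i(r_i)<v_i(A_j^\downarrow)$ to her.
\end{proof}

\section{Existence of $\EFone$ and $\PO$ Allocations}\label{sec:ef1}

We now turn to \eqref{star}, so all entitlements are equal. Let $C$ be the set of common chores. The values of the items outside $C$ are arbitrary throughout.

\begin{theorem}\label{thm:ef1}
An instance with indivisible mixed manna and additive valuations has an $\EFone$ and $\PO$ allocation if any one of the following holds.
\begin{enumerate}[label=(\alph*),itemsep=1pt]
\item Some allocation $\B$ has $v_i(B_i)\ge0$ for all $i\in[n]$.
\item $|C|\le n+1$.
\item There is $w\in\mathbb{R}^n_{>0}$ with $w_iv_i(c)=w_jv_j(c)$ for all $i,j\in[n]$ and $c\in C$.
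\end{enumerate}
\end{theorem}

All three cases use the same objective. Call agent $i$ \emph{positive} or \emph{negative} in $\A$ if $v_i(A_i)>0$ or $v_i(A_i)<0$, respectively. Given $w\in\mathbb{R}^n_{>0}$, define her \emph{deficit} and the total deficit by
\[
d_i(\A)=w_i\max\{0,-v_i(A_i)\},\qquad \Phi(\A)=\sum_{i=1}^n d_i(\A).
\]
Let $\Psi(\A)$ be the pair consisting of the number of positive agents and the product of their values, where an empty product is $1$. We call $\A$ \emph{$w$-optimal} if it minimizes $\Phi$ and, among the minimizers, maximizes $\Psi$ lexicographically.

\begin{lemma}\label{lem:po}
A $w$-optimal allocation $\A$ is $\PO$. In particular, if $t\in A_i$ and $v_i(t)<0$, then $t\in C$.
\end{lemma}
\begin{proof}
Suppose that $\B$ Pareto dominates $\A$. No deficit is larger in $\B$, so by minimality all deficits are unchanged. Hence the negative agents keep their values, and every agent who gains is positive in $\B$. Either the set of positive agents grows, or it stays the same and the product of their values grows. Both contradict the maximality of $\Psi(\A)$.

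If $t\in A_i\setminus C$ and $v_i(t)<0$, then giving $t$ to an agent who values it nonnegatively is a Pareto improvement.
\end{proof}

Agents who are not negative are automatically treated fairly. The reason is that a bundle of positive value splits into pieces that behave like goods, however large its chores are.

\begin{lemma}\label{lem:nonneg}
In a $w$-optimal allocation $\A$, every agent $i$ with $v_i(A_i)\ge0$ is $\EFone$ towards every other agent $j$.
\end{lemma}
\begin{proof}
Write $u_i=v_i(A_i)$ and $u_j=v_j(A_j)$. If $u_j<0$, then $v_i(A_j)<0$, since otherwise giving all of $A_j$ to $i$ would lower $\Phi$. In this case $i$ does not envy $j$.

Now let $u_j\ge0$, and suppose that $v_i(A_j)>u_i+\gamma_{ij}$. Start with all items of $A_j$ that $i$ values nonpositively. Add the other items of $A_j$ one at a time until $i$'s value for the set first becomes positive. Take this set as one piece, and take each remaining item of $A_j$ as a piece by itself. This partitions $A_j$ into pieces $S_1,\ldots,S_k$ with
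\[
0<a_\ell:=v_i(S_\ell)\le\gamma_{ij}\qquad\text{for all }\ell .
\]
Every $b_\ell:=v_j(S_\ell)$ is positive, since otherwise moving $S_\ell$ to $i$ would contradict Lemma~\ref{lem:po}. In particular, $u_j>0$.

As $\sum_\ell a_\ell=v_i(A_j)$ and $\sum_\ell b_\ell=u_j$, some $\ell$ satisfies
\[
\frac{b_\ell}{a_\ell}\ \le\ \frac{u_j}{v_i(A_j)}\ <\ \frac{u_j}{u_i+a_\ell}.
\]
This rearranges to $(u_i+a_\ell)(u_j-b_\ell)>u_iu_j\ge0$. So moving $S_\ell$ to $i$ leaves both agents positive and keeps $\Phi$ unchanged. It increases the number of positive agents if $u_i=0$, and the product of their values if $u_i>0$. This contradicts $w$-optimality.
\end{proof}

For negative agents, it is enough to compare deficits.

\begin{lemma}\label{lem:criterion}
A $w$-optimal allocation $\A$ is $\EFone$ if every negative agent $i$ has an item $t\in A_i$ with
\begin{equation}\label{eq:criterion}
w_i\,v_i(A_i-t)\ \ge\ -d_j(\A)\qquad\text{for all }j\ne i .
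\end{equation}
\end{lemma}
\begin{proof}
Let $i$ be negative and let $j\ne i$. Give all of $A_j$ to $i$, leaving $j$ with nothing. The sum of their deficits becomes $\max\{0,\ d_i(\A)-w_iv_i(A_j)\}$. By minimality, this is at least $d_i(\A)+d_j(\A)$, which is positive. Hence $w_iv_i(A_j)\le-d_j(\A)$.

Condition \eqref{eq:criterion} now gives $v_i(A_i-t)\ge v_i(A_j)$. Lemma~\ref{lem:nonneg} covers the agents who are not negative.
\end{proof}

\noindent{\bf Moving Chores.}
For $c\in C$, put $p_c=\min_k w_k|v_k(c)|$. Say that $c$ is \emph{tight} for agent $k$ if $w_k|v_k(c)|=p_c$.

\begin{lemma}\label{lem:move}
Let $\A$ be $w$-optimal, let $c\in A_i\cap C$ satisfy $v_i(A_i-c)<0$, and let $c$ be tight for an agent $k\ne i$. Then moving $c$ from $i$ to $k$ gives a $w$-optimal allocation. The move lowers $i$'s deficit by exactly $p_c$ and raises $k$'s by exactly $p_c$.
\end{lemma}
\begin{proof}
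Agent $i$ stays negative, so her deficit falls by $w_i|v_i(c)|\ge p_c$. The deficit of $k$ rises by at most $p_c$, and by strictly less if $k$ was positive. Since $\Phi$ cannot decrease, both changes equal $p_c$ and $k$ was not positive. Neither agent is positive before or after the move, so $\Psi$ is also unchanged.
\end{proof}

When there are few common chores, we can choose the weights so that tight assignments are plentiful, regardless of the other items.

\begin{lemma}\label{lem:weights}
If $1\le|C|\le n+1$, there is $w\in\mathbb{R}^n_{>0}$ with the following properties.
\begin{enumerate}[label=(\roman*),itemsep=1pt]
\item If $|C|\le n$, there is an injection $\mu:C\to[n]$ such that each $c$ is tight for $\mu(c)$.
\item If $|C|=n+1$, then for every $a\in C$ there is a bijection $\mu:C-a\to[n]$ such that each $c$ is tight for $\mu(c)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $y$ minimize $\sum_{i\in[n],\,c\in C}y_{ic}\log|v_i(c)|$ subject to
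\[
y\ge0,\qquad \sum_{i}y_{ic}=1\ \ (c\in C),\qquad \sum_{c}y_{ic}=\frac{|C|}{n}\ \ (i\in[n]).
\]
This program is feasible and bounded. By duality, there are reals $\alpha_i$ and $\pi_c$ with $\alpha_i+\log|v_i(c)|\ge\pi_c$ for all $i$ and $c$, with equality whenever $y_{ic}>0$. Set $w_i=e^{\alpha_i}$. Then $c$ is tight for $i$ whenever $y_{ic}>0$.

Suppose that $|C|\le n$. Each agent carries mass at most $1$. So for every $S\subseteq C$, at least $|S|$ agents have a tight chore in $S$. Hall's theorem gives (i).

Suppose that $|C|=n+1$. A nonempty set $T$ of agents carries mass strictly greater than $|T|$. So at least $|T|+1$ chores are tight for members of $T$, and at least $|T|$ of these differ from $a$. Hall's theorem gives (ii).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ef1}}

By Lemmas~\ref{lem:po} and~\ref{lem:criterion}, it suffices to find weights $w$ and a $w$-optimal allocation in which every negative agent satisfies \eqref{eq:criterion}.

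\medskip\noindent{\it Condition (a).}
For any $w$, the minimum of $\Phi$ is $0$. A $w$-optimal allocation therefore has no negative agent.

\medskip\noindent{\it Condition (c).}
Under the given weights, every common chore is tight for every agent. Among the $w$-optimal allocations, choose $\A$ minimizing $\sum_id_i(\A)^2$. A negative agent $i$ holds some $c\in C$, by Lemma~\ref{lem:po}.

Suppose that \eqref{eq:criterion} fails for $t=c$. Then $d_i(\A)-p_c>d_j(\A)\ge0$ for some $j\ne i$, and in particular $v_i(A_i-c)<0$. By Lemma~\ref{lem:move}, moving $c$ to $j$ preserves $w$-optimality. The move lowers the sum of squares by $2p_c\,\big(d_i(\A)-p_c-d_j(\A)\big)>0$, a contradiction.

\medskip\noindent{\it Condition (b).}
If $C=\emptyset$, then (a) holds. Otherwise take $w$ from Lemma~\ref{lem:weights} and a $w$-optimal allocation $\A$. Write $H_i=A_i\setminus C$. By Lemma~\ref{lem:po}, $v_i(H_i)\ge0$.

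Call an agent \emph{settled} if her bundle has nonnegative value, possibly after deleting one item. A settled negative agent satisfies \eqref{eq:criterion}. An agent $i$ who holds $H_i$ and at most one common chore is settled.

\begin{claim}\label{claim:dump}
Let $\mu:C\to[n]$ assign each common chore to an agent for whom it is tight. Then there is a $w$-optimal allocation $\B$ such that $B_i\setminus C=H_i$ for all $i$, and $B_i\cap C\subseteq\mu^{-1}(i)$ for every unsettled agent $i$.
\end{claim}
\begin{proof}
Start from $\A$. While some unsettled agent $i$ holds $c\in C$ with $\mu(c)\ne i$, move $c$ to $\mu(c)$. Since $i$ is unsettled, her bundle without $c$ has negative value, so Lemma~\ref{lem:move} applies. A chore that has reached its image under $\mu$ never moves again. Hence the process stops.
\end{proof}

If $|C|\le n$, apply the claim to the injection of Lemma~\ref{lem:weights}(i). An unsettled agent would then hold at most one common chore, which is impossible. So all agents are settled.

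Now let $|C|=n+1$. By Lemma~\ref{lem:weights}(ii), every agent $i$ has a tight chore. Let $a_i$ be one that costs her least, and put
\[
b_i=w_i\,v_i(H_i+a_i).
\]
Choose $j$ with $b_j$ largest. Apply Lemma~\ref{lem:weights}(ii) with $a=a_j$, and write $c_i$ for the chore matched to agent $i$. Extend this matching by $\mu(a_j)=j$.

\smallskip\noindent{\it Case I: $b_j\ge0$.}
Take $\B$ from Claim~\ref{claim:dump}. As before, every $i\ne j$ is settled. If $j$ were unsettled, her bundle would have to be $H_j+a_j+c_j$. But deleting $c_j$ from this bundle leaves value $b_j/w_j\ge0$. So all agents are settled.

\smallskip\noindent{\it Case II: $b_j<0$.}
Define $B_j=H_j+a_j+c_j$, and $B_i=H_i+c_i$ for $i\ne j$. By the choice of the $a_i$,
\begin{equation}\label{eq:allneg}
w_iv_i(B_i)\le b_i\le b_j<0\qquad\text{for all }i\in[n].
\end{equation}
Thus every agent is negative in $\B$. The allocations $\A$ and $\B$ agree outside $C$, and $\B$ gives each common chore to an agent for whom it is tight. Therefore
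\[
\Phi(\B)=-\sum_iw_iv_i(B_i)\ \le\ -\sum_iw_iv_i(A_i)\ \le\ \Phi(\A).
\]
The last inequality is strict if $\A$ has a positive agent. By the minimality of $\Phi(\A)$, it follows that $\Phi(\B)=\Phi(\A)$ and that neither allocation has a positive agent. Hence $\B$ is $w$-optimal.

Every $i\ne j$ is settled in $\B$. For agent $j$, \eqref{eq:allneg} gives
\[
w_jv_j(B_j-c_j)=b_j\ \ge\ w_iv_i(B_i)=-d_i(\B)\qquad\text{for all }i\ne j .
\]
So \eqref{eq:criterion} holds for every agent. This completes the proof. \qed

\section{Tightness under Fractional Pareto Optimality}\label{sec:tight}

With equal entitlements, Theorem~\ref{thm:main} bounds each envy $e_{ij}$ by $\kappa_i+\gamma_{ij}$, whereas $\EFone$ asks for $\max\{\kappa_i,\gamma_{ij}\}$. Mackenzie and Suzuki \cite{MS26} showed, with three agents and four items, that the second bound is incompatible with $\fPO$. An instance of the same size rules out every bound that interpolates strictly between the two.

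\begin{theorem}\label{thm:tight}
For every $\alpha\in[0,1)$, there is an instance with three agents and four items in which every $\fPO$ allocation has a pair $i\ne j$ with
\[
e_{ij}\ >\ \max\{\kappa_i,\gamma_{ij}\}+\alpha\min\{\kappa_i,\gamma_{ij}\}.
\]
The instance satisfies conditions (a) and (b) of Theorem~\ref{thm:ef1}.
\end{theorem}
\begin{proof}
Let $\varepsilon=(1-\alpha)/5$ and take the following values.
\begin{center}
\begin{tabular}{lcccc}
\toprule
 & $g$ & $c$ & $a$ & $b$\\
\midrule
agent $1$ & $3$ & $-2$ & $-\varepsilon$ & $-\varepsilon$\\
agents $2$ and $3$ & $3$ & $-1$ & $-2\varepsilon$ & $-2\varepsilon$\\
\bottomrule
\end{tabular}
\end{center}
There are three common chores, and giving everything to agent $2$ leaves nobody negative. So (a) and (b) hold. Let $\A$ be $\fPO$, say $\A\in\Opt(w)$ with $w\in\mathbb{R}^3_{>0}$.

Suppose that $c\in A_i$ and $g\in A_j$ with $i\ne j$. Then $\gamma_{ij}=3$ and $\kappa_i\in\{1,2\}$, and
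\[
e_{ij}\ \ge\ (3-4\varepsilon)+\kappa_i\ >\ 3+\alpha\kappa_i .
\]

Otherwise one agent holds both $g$ and $c$. This cannot be agent $1$, since that would require $w_1\ge w_2$ and $2w_1\le w_2$. By symmetry, assume it is agent $2$. Holding $g$ gives $w_2\ge w_1$ and $w_2\ge w_3$, while holding $c$ gives $w_2\le w_3$. So $w_3=w_2\ge w_1$, and both $a$ and $b$ go to agent $1$. Agent $3$ has nothing. Hence $e_{13}=2\varepsilon$, while $\kappa_1=\varepsilon$ and $\gamma_{13}=0$.
\end{proof}

\section{Conclusion and Future Work}

Fractionally efficient allocations of mixed manna can always keep envy within one good and one chore, and no fraction of either can be dispensed with. Once $\fPO$ is relaxed to $\PO$, a single deletion suffices in the three classes of Theorem~\ref{thm:ef1}.

We have not proved or refuted \eqref{star}. By Theorem~\ref{thm:ef1}, a counterexample must have at least $n+2$ common chores with costs that are not proportional. Moreover, every one of its allocations must leave some agent with negative value. A second direction is computational. Theorem~\ref{thm:main} rests on a fixed point, and we do not know an efficient algorithm for it when the number of agents is unbounded.

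\appendix
\section{Non-Implication of $\EFgc$ by Earlier Guarantees}\label{app:compare}

Recall the two notions of \cite{BV25}. An allocation is $\IEF$ if every agent can stop envying all others by adding at most one item to her own bundle or by removing at most one from it. It is $\XEF$ if any envy of $i$ towards $j$ can be eliminated by removing one good from $A_j$ or by adding one chore to it.

\begin{proposition}
There is an $\fPO$ allocation that is $\EFR{(n-1)}$, $\IEF$, $\XEF$, and $\EFT$, but not $\EFgc$.
\end{proposition}
\begin{proof}
In the instance of Theorem~\ref{thm:tight}, take $\A=(\{a,b\},\{g,c\},\emptyset)$, which lies in $\Opt(1,1,1)$. Agent $2$ envies nobody. Agents $1$ and $3$ each stop envying if they receive $g$, whether or not $g$ also stays with agent $2$. So $\A$ is $\EFR{1}$ and $\IEF$.

Their envy towards agent $2$ vanishes when $g$ is deleted. The only other envy is that of agent $1$ towards agent $3$, and it vanishes if $c$ is added to $A_3$ or if $a$ is transferred there. So $\A$ is $\XEF$ and $\EFT$.

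However, $e_{13}=2\varepsilon>\varepsilon=\kappa_1+\gamma_{13}$.
\end{proof}

In the same instance, the allocation $(\{g,a,b\},\{c\},\emptyset)$ is $\fPO$ and strongly $\EFgc$, with $g$ and $c$ marked. It is neither $\IEF$ nor $\XEF$, because of agent $2$'s envy towards agent $1$. Thus strong $\EFgc$ is strictly stronger than $\EFT$, and, among $\PO$ allocations, strictly stronger than $\EFR{(n-1)}$. It is incomparable with $\IEF$ and $\XEF$.

\end{document}
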